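\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\begin{document}
\title{Rabin Games and Nudged Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Majumdar, Sa\u{g}lam and Thejaswini showed that Rabin games with $k$ colours can be solved in polynomial space and in time whose dependence on $k$ is $(k!)^{1+o(1)}$. We give a short, self-contained proof of their theorem, with the same or slightly better bounds.

Each of the $n$ vertices holds a word made of the $k$ colours and $\lceil\log n\rceil$ bits. Its good colours are nudged up by one half and its bad colours down by one half, and an edge is consistent if the nudged word at its source lexicographically exceeds the word at its target. The algorithm increments the word of an inconsistent vertex until none is left. Correctness rests on one induction over strongly connected components, and the running time is obtained by counting the words.
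\end{abstract}

\section{Introduction}

In a \emph{Rabin game}, Controller and Environment push a token forever along the edges of a finite directed graph. Every vertex declares some colours good and some bad. Controller wants some colour to be good infinitely often and bad only finitely often. The condition comes from Rabin's work on tree automata~\cite{Rab69}, and deciding the winner is a basic step in reactive synthesis~\cite{PR89}.

The problem is NP-complete~\cite{EJ99}, so algorithms are compared by their dependence on the number $k$ of colours. For $n$ vertices and $m$ edges, Piterman and Pnueli~\cite{PP06} obtained time $O(mn^{k+1}k\,k!)$. Calude et al.~\cite{CJKLS22} removed $k$ from the exponent of $n$ by passing through parity games, at the price of exponential space. Under the Exponential Time Hypothesis, time $2^{o(k\log k)}n^{O(1)}$ is impossible~\cite{CJKLS22,CPPST24}.

The main theorem of Majumdar, Sa\u{g}lam and Thejaswini~\cite{MST24} is that the winner can be found in $O(nk\log k\log n)$ space and in time
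\begin{equation}\label{eq:mst}
\widetilde O\left(mnk^2\,k!\,\min\left\{n2^k,\binom{\lceil\log n\rceil+k}{k-1}\right\}\right).
\end{equation}
Their proof decomposes a winning strategy recursively and turns the decomposition into a measure on a colourful tree. It embeds that tree in a universal tree, bounds the size of the latter by two inductions, and labels it succinctly. Finally, it shows that certain lifting operators on the labelled tree are monotone and can be evaluated quickly.

We know of no simpler proof in later work. Hausmann, Jurdzi\'nski and Piterman~\cite{HJP26} extend the universal-tree method to compute strategies in Streett and Emerson--Lei games. Di Stasio and Vardi~\cite{DV26} analyse Rabin's recursive algorithm, which has a different complexity trade-off. Polynomial bounds for parity games have recently appeared, but the degrees reported in~\cite{Com26} are at least $40$. Since the reduction to parity games multiplies the number of vertices by about $k!$, they do not yield~\eqref{eq:mst}.

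\paragraph{Our Contribution.}
We prove the theorem of~\cite{MST24} without constructing a decomposition, a tree or an embedding. Three choices make this possible.

First, our ranks are plain integer words of one fixed length, and consistency of an edge is one lexicographic inequality. It replaces the three edge conditions of~\cite{MST24}, which refer to the order, the ancestors and the colours of tree nodes.

Second, we halve the graph itself, at its median strongly connected component. A single induction (Lemma~\ref{lem:complete}) then produces short ranks directly. It takes the place of the decomposition, its translation into a tree, the universality proof and the labelling.

Third, the algorithm only ever replaces a word by the next word. Its invariant follows from transitivity of the lexicographic order, so no lifting operators or fixpoint theorem are needed.

Several ingredients are borrowed. Rabin measures, and their construction by removing one colour per strongly connected component, go back to Klarlund and Kozen~\cite{KK91}. Lifting is due to Jurdzi\'nski~\cite{Jur00}; see~\cite{CFGO22} for a general account. Ranks that interleave a permutation of the colours with counters appear in~\cite{PP06}. Spending a bit on each side of a median, and none on the median itself, is the tree-coding idea of Jurdzi\'nski and Lazi\'c~\cite{JL17}, and Anand et al.~\cite{AFGLO21} exploit the sizes of strongly connected components to build separating automata. Our words are essentially the node labels of~\cite{MST24}, padded and read as flat strings. The appendix of that paper also remarks that stepping through the nodes one by one is affordable. What we add is the half-integer edge condition and the direct argument it allows.

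\section{Preliminaries}

\paragraph*{Rabin Graphs.}
Let $K=\{1,\dots,k\}$ be the set of \emph{colours}. A \emph{Rabin graph} is a finite directed graph in which every vertex $v$ has a set $G_v\subseteq K$ of \emph{good} colours and a set $B_v\subseteq K$ of \emph{bad} colours. Subgraphs inherit these sets. (In~\cite{MST24} one of the $k$ colours is never bad. We do not need this assumption.)

A colour \emph{accepts} a set of vertices if it is good for at least one of them and bad for none. An infinite path satisfies the \emph{Rabin condition} if some colour accepts the set of vertices it visits infinitely often. A \emph{cycle} is a closed walk with at least one edge, and may repeat vertices. It is accepted if its vertex set is.

Every cycle can be repeated forever, and the vertices that an infinite path visits infinitely often form the vertex set of a cycle on that path. Hence all infinite paths of a graph satisfy the Rabin condition if and only if all its cycles are accepted.

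\paragraph*{Words.}
Our letters are the integers $0,1,\dots,k+1$. The two letters that are not colours, $\lo=0$ and $\hi=k+1$, are called \emph{bits}. For $D\subseteq K$ and $j\ge0$, let $W(D,j)$ be the set of words of length $|D|+j$ that consist of every colour of $D$ once and of $j$ bits, in any order. Sequences of numbers of equal length are compared lexicographically.

\paragraph*{Nudging.}
For a letter $a$ and a vertex $u$, put
\[
a^u=\begin{cases}
a-\frac12 & \text{if } a\in B_u,\\
a+\frac12 & \text{if } a\in G_u\setminus B_u,\\
a & \text{otherwise.}
\end{cases}
\]
In particular, bits never move. For a word $x$, the \emph{nudged word} $x^u$ is obtained by doing this to every letter.

\section{Rabin Measures on Words}

Let $\mu$ map the vertices of a Rabin graph to $W(D,j)$. An edge $u\to v$ is \emph{consistent} with $\mu$ if
\begin{equation}\label{eq:edge}
\mu(v)<\mu(u)^u .
\end{equation}
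We call $\mu$ a \emph{measure} if all edges are consistent with it.

\begin{example}
Let $k=2$, so the bits are $0$ and $3$. Take the edges $u\to v$, $v\to u$ and $v\to v$, with $G_u=\{1\}$, $B_u=G_v=\{2\}$ and $B_v=\emptyset$. Then $\mu(u)=(1,0,2)$ and $\mu(v)=(1,2,0)$ define a measure into $W(K,1)$. Indeed, both $\mu(u)^u=(\frac32,0,\frac32)$ and $\mu(v)^v=(1,\frac52,0)$ exceed both words.
\end{example}

\begin{theorem}\label{thm:measure}
Consider a Rabin graph with at most $2^\ell$ vertices. All its infinite paths satisfy the Rabin condition if and only if it has a measure into $W(K,\ell)$.
\end{theorem}

The two directions are Lemma~\ref{lem:sound} and the case $D=K$, $j=\ell$ of Lemma~\ref{lem:complete}.

\begin{lemma}\label{lem:sound}
A cycle whose edges are all consistent with $\mu$ is accepted.
\end{lemma}

\begin{proof}
Consider all the words $\mu(u)$ and $\mu(u)^u$ for $u$ on the cycle. They are not all equal, because~\eqref{eq:edge} is strict. Let $i$ be the first position at which they do not all agree, and let $a_u$ be the $i$th letter of $\mu(u)$. For every edge $u\to v$ of the cycle, \eqref{eq:edge} gives
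\[
a_v\le (a_u)^u\le a_u+\tfrac12 .
\]
So the integers $a_u$ never increase along the cycle, and they all equal one letter $c$. The first inequality now reads $c\le c^u$, so $c$ is bad nowhere on the cycle. By the choice of $i$ we have $c^u\ne c$ for some $u$, so $c$ is a good colour of that $u$. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
Let $H$ be a Rabin graph with at most $2^j$ vertices in which every cycle is accepted by a colour from $D$. Then $H$ has a measure into $W(D,j)$.
\end{lemma}

\begin{proof}
We use induction on $|D|+j$, and may assume that $H$ is nonempty. List its strongly connected components so that every edge between two components leads to the earlier one.

If $D=\emptyset$, then $H$ is acyclic and the list consists of single vertices. Assign them distinct words of $W(\emptyset,j)$ in increasing order. There are $2^j$ such words and nudging fixes them, so this is a measure.

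Otherwise, let $S$ be the first component at which the running total of vertices exceeds half the size of $H$. Let $L$ and $R$ be the sets of vertices listed before and after $S$. Each contains at most half of the vertices. So each is empty (as is always the case if $j=0$) or, by induction, induces a subgraph with a measure into $W(D,j-1)$. Call these measures $\mu_L$ and $\mu_R$.

If there is an edge inside $S$, some cycle has vertex set exactly $S$, and we choose $c\in D$ that accepts it. If there is none, we choose any $c\in D$. From the subgraph induced by $S$, delete every edge $u\to v$ with $c\in G_u$. No remaining cycle is accepted by $c$, so by induction the remaining graph has a measure $\mu_S$ into $W(D\setminus\{c\},j)$. Prepend one letter to obtain words in $W(D,j)$:
\[
\mu(v)=\begin{cases}
\lo\cdot\mu_L(v) & \text{if } v\in L,\\
c\cdot\mu_S(v) & \text{if } v\in S,\\
\hi\cdot\mu_R(v) & \text{if } v\in R.
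\end{cases}
\]
We check~\eqref{eq:edge} for an edge $u\to v$ of $H$.
\begin{itemize}
\item If it joins two of the parts $L,S,R$, the first letter drops by at least $1$. A nudge of $\frac12$ cannot undo this.
\item If it lies inside $S$ and $c\in G_u$, then $c^u=c+\frac12$, because $c$ accepts $S$ and so $c\notin B_u$. Again the first letter decides.
\item Otherwise it lies inside $L$, inside $R$, or inside $S$ with $c\notin G_u\cup B_u$. The two words start with the same letter, which $u$ does not nudge, and the edge is consistent with $\mu_L$, $\mu_R$ or $\mu_S$, respectively. \qed
\end{itemize}
\end{proof}

\section{A Lifting Algorithm}

A \emph{Rabin game} is a Rabin graph in which every vertex has an outgoing edge and belongs to Controller or to Environment. It has $n$ vertices and $m$ edges. We assume $n,k\ge2$, only to keep logarithms positive.

A \emph{positional strategy} $\sigma$ selects one outgoing edge at each vertex of Controller. Its graph consists of these edges and all edges leaving Environment's vertices. As in~\cite{MST24}, Controller \emph{wins from} $v_0$ if, for some $\sigma$, all infinite paths from $v_0$ in the graph of $\sigma$ satisfy the Rabin condition.

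\begin{remark}
It is classical that from every vertex of a finite Rabin game, either Controller wins in this sense or Environment has a strategy, possibly with memory, under which every play violates the Rabin condition~\cite{EJ99,Zie98}. So the definition is the usual one, and the complement of Controller's winning set solves the dual Streett game. The proofs below do not use this fact.
\end{remark}

\paragraph*{Consistency in Games.}
Put $\ell=\lceil\log_2 n\rceil$ and $W=W(K,\ell)$, and add an element $\top$ above all words. Let $\mu$ map the vertices to $W\cup\{\top\}$. An edge is consistent if neither endpoint is mapped to $\top$ and~\eqref{eq:edge} holds. A vertex of Controller is consistent if some outgoing edge is, and a vertex of Environment is consistent if all outgoing edges are.

\begin{algorithm}
\caption{Solving a Rabin game}\label{alg}
\begin{algorithmic}[1]
\State $\mu(v)\gets\min W$ for every vertex $v$
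\While{some vertex $u$ with $\mu(u)\ne\top$ is inconsistent}
  \State $\mu(u)\gets$ the successor of $\mu(u)$ in $W\cup\{\top\}$
\EndWhile
\State \Return $X=\{v:\mu(v)\ne\top\}$
\end{algorithmic}
\end{algorithm}

Each vertex is incremented at most $|W|$ times, so Algorithm~\ref{alg} terminates.

\begin{theorem}\label{thm:correct}
The set $X$ is the set of vertices from which Controller wins. Any positional strategy that selects consistent edges at her vertices in $X$ wins from all of $X$.
\end{theorem}

\begin{proof}
At termination all vertices of $X$ are consistent, so such a strategy exists. In its graph, a path from $X$ uses only consistent edges and stays in $X$. By Lemma~\ref{lem:sound}, every such infinite path satisfies the Rabin condition.

Conversely, let $\sigma$ win from $v_0$, and let $H$ be the part of its graph reachable from $v_0$. By Theorem~\ref{thm:measure}, $H$ has a measure $\nu$ into $W$. We claim that $\mu\le\nu$ on the vertices of $H$ throughout the run, which gives $v_0\in X$. This holds initially. It could only be broken by incrementing a vertex $u$ of $H$ with $\mu(u)=\nu(u)$. But then every edge $u\to v$ of $H$ satisfies
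\[
\mu(v)\le\nu(v)<\nu(u)^u=\mu(u)^u ,
\]
so $u$ is consistent and is not incremented. \qed
\end{proof}

\section{Counting Words, Time and Space}

We use a random-access machine with registers of $O(\log(n+k))$ bits. As is usual for lifting algorithms, the read-only input lists the incoming and outgoing edges of every vertex. Space means working space, in bits.

\paragraph*{The Number of Words.}
Words in $W$ have length $d=k+\ell$. A word is specified by the positions of its colours, their order, and the values of its bits. Hence
\begin{equation}\label{eq:count}
|W|=\binom{k+\ell}{k}\,k!\;2^\ell,\qquad\text{where } 2^\ell<2n .
\end{equation}

\paragraph*{Operations on Words.}
With the sets $G_v,B_v$ stored as bit tables, \eqref{eq:edge} is tested in $O(d)$ steps. The successor of a word $x$ is found as on an odometer. The letters available at position $i$ are the colours in $x_i\cdots x_d$, together with both bits if this suffix contains a bit. Find the last position at which a larger letter is available, and write the least such letter there. Complete the word with the remaining number of bits, all $\lo$, followed by the unused colours in increasing order. If there is no such position, the successor is $\top$. A right-to-left scan with a running maximum and a table of $k$ flags does this in $O(d)$ steps.

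\begin{theorem}\label{thm:main}
In a Rabin game with $n$ vertices, $m$ edges and $k$ colours, Controller's winning set and a positional winning strategy can be computed in time
\[
O\left(mn\,k!\,(k+\ell)\binom{k+\ell}{k}\right)
\]
and space $O(n(k+\ell)\log k)$, where $\ell=\lceil\log_2 n\rceil$. In particular, the winner can be found in time~\eqref{eq:mst} and space $O(nk\log k\log n)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg}, which is correct by Theorem~\ref{thm:correct}. Maintain the number of consistent edges leaving each vertex, and a doubly linked list of the inconsistent vertices not mapped to $\top$. Setting these up takes $O(md)$ steps, as does reading off the strategy at the end.

Incrementing $u$ affects only the edges incident with $u$. Test each of them before and after the increment, and update the count and list membership of its source. This takes $O(d\deg u)$ steps, where $\deg u\ge1$ counts incoming and outgoing edges. Each vertex is incremented at most $|W|$ times, so the total is $O(md\,|W|)$, and~\eqref{eq:count} gives the time bound. The words take $O(nd\log k)$ bits, and the tables, counts, list and strategy take $O(nd)$ bits.

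For the last sentence of the theorem, use $k+\ell\le k(\ell+1)$ and
\[
\binom{k+\ell}{k}\le 2^{k+\ell}<2n2^k,
\qquad
\binom{k+\ell}{k}=\frac{\ell+1}{k}\binom{k+\ell}{k-1}.
\]
These give the space bound, and give~\eqref{eq:mst} with $k$ in place of $k^2$. \qed
\end{proof}

\begin{remark}
The abstract of~\cite{MST24} abbreviates~\eqref{eq:mst} to $\widetilde O(mn(k!)^{1+o(1)})$. Our binomial coefficient is at most $(\ell+1)^k$, which is polylogarithmic in $n$ for fixed $k$, and at most $4^k=(k!)^{o(1)}$ when $k\ge\ell$. For all $k$ and every $\varepsilon>0$, the binomial theorem bounds it by $(1+\varepsilon)^\ell(1+1/\varepsilon)^k$. So the running time is $O(mn^{1+\delta}(k!)^{1+o(1)})$ for every fixed $\delta>0$. Like~\eqref{eq:mst}, our bound does not provide a polylogarithmic factor of degree independent of $k$ over the whole range.
\end{remark}

\section{Conclusions and Discussion}

The bounds of~\cite{MST24} follow from the inequality $\mu(v)<\mu(u)^u$, two lemmas about it, and a count of words. The gain is in the proof and the implementation. Asymptotically the algorithm is nearly the same as theirs, since the prefixes of our words still form a universal tree, although the argument never has to treat them as one.

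The algorithm does not produce a strategy for Environment, who may need memory. It would be interesting to know whether nudged words also simplify the Streett and Emerson--Lei rankings of~\cite{HJP26}, which do produce strategies with memory.

\end{document}
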